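\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bayes}{C^{\mathrm{Bayes}}}
\newcommand{\op}{\mathrm{op}}

\title{Unlabelled data break the curse of dimensionality for labels\\ in nonparametric classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that unlabelled data can reduce the number of labels needed for nonparametric classification from exponential to polynomial in the dimension $d$. The regression function is only assumed to be $L$-Lipschitz, and the feature distribution to satisfy a logarithmic Sobolev inequality with the standard Gaussian constant, together with a first moment bound; no assumption links the two. We prove that with fewer than $e^{cd}$ observations, every classifier performs in the worst case like a coin toss, even though the Bayes risk may be close to zero. By contrast, given enough unlabelled data, a graph-based spectral method with $d^a$ labels estimates the regression function with mean squared error at most $L^2/a+o(1)$. A lower bound with the same leading constant holds even when the features are known to be standard Gaussian, so the semi-supervised label complexity at small squared error $\epsilon^2$ is $d^{L^2/\epsilon^2+O(1)}$. The size of our unlabelled sample is optimal up to a factor $O(\log d)$ in the exponent, and we remove the logarithm for Lipschitz images of a $2d$-dimensional Gaussian distribution. The upper bound rests on a new polynomial bound for the number of low-frequency functions that a log-Sobolev distribution can support. It requires no convexity, curvature or smoothness condition on the distribution.
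\end{abstract}

\section{Introduction}

In many classification problems, feature vectors are plentiful while their labels are costly. Semi-supervised methods try to exploit this imbalance \citep{CSZ}, typically by learning a representation from the unlabelled observations and fitting a simple rule on top of it. The basic theoretical question is how many labels can be saved in this way.

Under standard smoothness assumptions on the regression function, the answers have been discouraging. \citet{CBS} use unlabelled data to estimate the marginal feature density, and hence to choose the number of neighbours in a nearest neighbour classifier locally. This improves on a global choice, but their minimax lower bound persists when the density is known, and for related classes \citet{ZL} obtain optimal rates from the labelled sample alone. Supervised methods also adapt to an unknown low-dimensional manifold \citep{BL,LW}. Such results support the view that unlabelled data are of little use unless the labels are assumed to be tied to the feature distribution; see also \citet{BLP}. They concern rates in the sample size for a fixed dimension $d$, however, and the constants that they suppress may be exponential in $d$.

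In this paper we keep track of the dimension, and reach a very different conclusion. We take the regression function to be $L$-Lipschitz in the Euclidean metric, and the feature distribution to satisfy a logarithmic Sobolev inequality. The latter is a widely used model for high-dimensional data. It covers every Lipschitz image of a Gaussian vector, and hence the output of Lipschitz generative networks \citep{SLTC}, as well as distributions on curved manifolds whose dimension grows with $d$; see also \citet{BS}. Any admissible regression function may be paired with any admissible feature distribution.

Our first result (Theorem~\ref{thm:sup}) is that supervised learning over this class suffers from the curse of dimensionality. With fewer than $e^{cd}$ observations, no classifier improves appreciably on random guessing in the worst case. This remains true if the classifier is told the marginal density at every training point and at the test point.

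Our second contribution is to show that the whole of this exponential cost can be paid in unlabelled data. We analyse a weighted vote whose weights come from the leading eigenvectors of a neighbourhood graph on the unlabelled sample (Theorem~\ref{thm:semi}). With $d^a$ labels and $d^{33d}$ unlabelled observations, its mean squared error is at most $L^2/a+o(1)$, and the excess risk of the resulting classifier is at most $2La^{-1/2}+o(1)$. The procedure need not know $L$ or the constants in the log-Sobolev inequality, and the guarantee extends to mixtures. For Lipschitz images of a $2d$-dimensional Gaussian, which include the hard instances of Theorem~\ref{thm:sup}, a different procedure needs only $e^{O(d)}$ unlabelled observations (Theorem~\ref{thm:gen}).

Finally, we prove a minimax lower bound for known, standard Gaussian features (Theorem~\ref{thm:lower}). It shows that the constant in $L^2/a$ cannot be improved for large $a$. For fixed $L$ and small $\epsilon>0$, the number of labels needed for mean squared error $\epsilon^2$ is therefore, as $d\to\infty$,
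\[
\text{at least } e^{cd}\ \text{ without unlabelled data,}\qquad\text{and}\qquad d^{L^2/\epsilon^2+O(1)}\ \text{ with unlabelled data.}
\]
In this sense, once the feature distribution has been learned, no log-Sobolev distribution is harder than the Gaussian.

Gains from unlabelled data have previously been established under assumptions that link the labels to the features, through clusters \citep{Rig,SNZ}, density-sensitive metrics \citep{ASW} or the intrinsic geometry of a manifold \citep{Niy}. Separations without such a link are known for particular concept classes and families of distributions \citep{DSS,GLS,GPS}; the last of these works, for instance, obtains a factor of order $\log d$ for coordinate projections. \citet{Gop} compare the senses in which unlabelled data may be said to help. Their preferred criterion concerns rates for a fixed class, whereas ours concerns the dependence on $d$. We are not aware of an earlier separation between polynomial and exponential label complexity for a classical smoothness class.

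The work closest to ours is that of \citet{BK1,BK2}. They show that for Gaussian, and more generally strongly log-concave, features, supervised polynomial regression learns Lipschitz functions with squared error of order $\log d/\log n$, and they prove a lower bound of this order. Our Theorem~\ref{thm:lower} is a version of their Gaussian lower bound for binary labels, with a sharp constant. Strongly log-concave distributions are Lipschitz images of the Gaussian \citep{Caf}, so it is natural to hope that their upper bounds extend to such images, or to all log-Sobolev distributions. Our results show that this is false for every supervised method, and true for a semi-supervised one.

The classifier that we analyse is of a familiar type. Regression on graph eigenvectors goes back to \citet{BN}, and has been studied by \citet{LI} and \citet{GBT}. Our weights are a regularised form of the positive-pair kernel from contrastive learning \citep{HWGM,JEM,Zhai}, with Gaussian noise as the augmentation. Existing guarantees for such methods either treat the intrinsic dimension as fixed, or are expressed through spectral conditions on the unknown distribution, as in \citet{CPBR}. Our main technical result (Theorem~\ref{thm:count}) derives the required spectral bound from the log-Sobolev inequality alone. It builds on the principle that, on a finite set, a subspace on which the $L^2$ and $L^p$ norms are comparable has small dimension \citep{FLM,Bar}. Eigenvalue bounds from hypercontractivity under a lower bound on curvature are given by \citet{Mil}, following work of F.-Y.~Wang.

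Section~\ref{sec:setting} describes the setting. Section~\ref{sec:sup} introduces our classes and treats supervised classifiers, and Section~\ref{sec:semi} treats semi-supervised ones. Lower bounds for a known feature distribution appear in Section~\ref{sec:lower}. Proofs are in Section~\ref{sec:proofs}, and some standard facts are collected in the appendix.

We end with some notation. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\op}$ and $\|\cdot\|_{\mathrm{HS}}$ for the operator and Hilbert--Schmidt norms, and $\|\cdot\|_{p,\mu}$ for the $L^p(\mu)$ norm, with $\|\cdot\|_\mu:=\|\cdot\|_{2,\mu}$. For $f\ge0$, let $\Ent_\mu(f):=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu$. Let $C_b^1$ denote the bounded, continuously differentiable functions with bounded gradient. Write $\phi_\sigma$ for the $N(0,\sigma^2I)$ density and $T_\sigma g:=g*\phi_\sigma$. Let $[t]_b:=\max\{-b,\min(t,b)\}$, and for $Z\sim N(0,1)$ put
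\[
v_1(s):=\E\bigl|[sZ]_{1/2}\bigr|,\qquad v_2(s):=\E\bigl([sZ]_{1/2}^2\bigr).
\]
Thus $v_1(s)\to1/2$ and $v_2(s)\to1/4$ as $s\to\infty$. As $s\searrow0$, we have $v_1(s)=(2/\pi)^{1/2}s$ and $v_2(s)=s^2$, up to errors smaller than any power of $s$.

\section{Statistical setting}\label{sec:setting}

Let $P$ be a distribution on $\R^d\times\{0,1\}$ and let $(X,Y)\sim P$. Write $\mu$ for the distribution of $X$ and $\eta(x):=\PP(Y=1\mid X=x)$ for the regression function. The data consist of $n$ labelled pairs $(X_1,Y_1),\dots,(X_n,Y_n)\sim P$ and $m\ge0$ unlabelled vectors $X_{n+1},\dots,X_{n+m}\sim\mu$, all independent of each other and of $(X,Y)$. The supervised problem is the case $m=0$.

The \emph{risk} of a data-dependent classifier $\hat C:\R^d\to\{0,1\}$ is $R(\hat C):=\PP\{\hat C(X)\ne Y\}$, where the probability also averages over the data. It is minimised by $\Bayes:=\mathbf 1_{\{\eta\ge1/2\}}$. We assess an estimator $\hat\eta:\R^d\to[0,1]$ by its mean squared error $\E\|\hat\eta-\eta\|_\mu^2$. The associated plug-in classifier $\hat C=\mathbf 1_{\{\hat\eta\ge1/2\}}$ satisfies
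\begin{equation}\label{eq:plugin}
R(\hat C)-R(\Bayes)\le2\bigl(\E\|\hat\eta-\eta\|^2_\mu\bigr)^{1/2}
\end{equation}
\citep[Theorem~2.2]{DGL}.

\section{Global risk of supervised classifiers}\label{sec:sup}

We begin with our classes of distributions. For $\kappa,M,L>0$ and $K\ge1$, consider the following conditions.
\begin{description}
\item[(A.1)] For every $f\in C_b^1$,
\[
\Ent_\mu(f^2)\le2\kappa\int\|\nabla f\|^2\,d\mu+(\log K)\int f^2\,d\mu.
\]
\item[(A.2)] We have $\int\|x\|\,d\mu(x)\le M$.
\item[(A.3)] The regression function has an $L$-Lipschitz version $\eta:\R^d\to[0,1]$.
\end{description}
When $K=1$, condition (A.1) is the logarithmic Sobolev inequality of \citet{Gro}; allowing $K>1$ accommodates clusters. We do not ask that $\mu$ have a density.

\begin{example}\label{ex:lsi}
If $Z$ is a standard Gaussian vector of any dimension and $G$ is $\kappa^{1/2}$-Lipschitz, then the distribution of $G(Z)$ satisfies (A.1) with $K=1$. A mixture of such distributions whose weights are all at least $1/K$ satisfies (A.1), however far apart its components are. See Lemma~\ref{lem:lsi}.
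\end{example}

Let $\mathcal P_d(L)$ be the class of distributions satisfying (A.1)--(A.3) with $\kappa=K=1$ and $M=d$. Let $\mathcal G_d(L)\subseteq\mathcal P_d(L)$ be the subclass for which $\mu$ is the image of $N(0,I_{2d})$ under a $1$-Lipschitz map from $\R^{2d}$ to $\R^d$. Both classes allow $\mu=N(0,I_d)$.

\begin{theorem}\label{thm:sup}
Fix $L,\epsilon>0$. There exist $c>0$ and $d_0\in\mathbb N$ such that the following hold whenever $d\ge d_0$ and $n+m\le e^{cd}$.

(i) For every classifier $\hat C$, there exists $P\in\mathcal G_d(L)$ with
\[
R(\hat C)\ge\frac12-\epsilon\qquad\text{and}\qquad R(\Bayes)\le\frac12-v_1(L)+\epsilon.
\]

(ii) For every estimator $\hat\eta$, there exists $P\in\mathcal G_d(L)$ with $\E\|\hat\eta-\eta\|_\mu^2\ge v_2(L)-\epsilon$.

In both cases $\mu$ may be taken to have a positive, continuous density $\bar f$, and the conclusions hold even if the prediction at $X$ may also depend on $\bar f(X_1),\dots,\bar f(X_{n+m})$ and $\bar f(X)$.
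\end{theorem}

For large $L$, the Bayes risk in part~(i) is close to zero while the risk of $\hat C$ is at least $1/2-\epsilon$. The last sentence of the theorem covers both the oracle and the semi-supervised local-$k$-nearest neighbour classifiers of \citet{CBS}.

The idea of the construction is to place the features near a twisted ribbon $\{(w,z\theta(w))\}$. Here $w$ has dimension about $d/2$, the coordinate $z$ is scalar, and $\theta(w)$ is a slowly varying random vector of length close to one. The label depends on the sign of $z$. Since $(z,\theta(w))$ and $(-z,-\theta(w))$ give the same feature vector, this sign can be recovered only by following the ribbon from a labelled point to the test point. In high dimensions, $\theta$ can have a small Lipschitz constant and yet take independent values at exponentially many sample points, which makes this impossible. Following the ribbon requires no labels, however, and this suggests where unlabelled data can help.

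\section{Semi-supervised classifiers}\label{sec:semi}

\subsection{A spectral classifier}\label{sec:spectral}

Fix a bandwidth $\sigma>0$ and an integer $J\ge1$. From the unlabelled data, form a kernel density estimate and a regularised version of it,
\[
\hat f_m(y):=\frac1m\sum_{i=1}^m\phi_\sigma(y-X_{n+i}),\qquad q:=\hat f_m+\tau,\qquad \tau:=m^{-1/4}\phi_\sigma(0).
\]
Define the affinity of two points by
\[
w(x,x'):=\int\frac{\phi_\sigma(y-x)\phi_\sigma(y-x')}{q(y)}\,dy
=\phi_{\sqrt2\sigma}(x-x')\;T_{\sigma/\sqrt2}(1/q)\Bigl(\frac{x+x'}2\Bigr).
\]
This is a Gaussian neighbourhood weight, normalised by the local density. Let $\lambda_1\ge\lambda_2\ge\dots$ be the non-zero eigenvalues of the $m\times m$ matrix with entries $w(X_{n+i},X_{n+l})/m$, and let $u_1,u_2,\dots$ be corresponding orthonormal eigenvectors, chosen measurably. Put
\[
\varphi_j(x):=\frac{1}{(m\lambda_j)^{1/2}}\sum_{i=1}^mu_{j,i}\,w(x,X_{n+i}),\qquad
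\tilde\eta(x):=\frac1n\sum_{i=1}^nY_i\sum_{j\le J}\varphi_j(X_i)\varphi_j(x),
\]
where the inner sum stops at the rank of the matrix if this is less than $J$. Let $\hat\eta_{\mathrm{SS}}$ be $\tilde\eta$ truncated to $[0,1]$, and let $\hat C_{\mathrm{SS}}$ be its plug-in classifier. For $a>0$, write
\begin{equation}\label{eq:D}
D:=4d(a+1)\log\Bigl(\frac{100KMd(a+1)}{\sigma}\Bigr).
\end{equation}
Our main upper bound is non-asymptotic, and makes no assumption on $\eta$.

\begin{theorem}\label{thm:semi}
Suppose that $\mu$ satisfies (A.1) and (A.2). Let $a\ge\kappa/M^2$ and $\epsilon\in(0,1/2]$, and suppose that
\[
\sigma^2\le\frac{\epsilon^2\kappa}{ad},\qquad m\ge\Bigl(\frac{2M}{\epsilon^2\sigma}\Bigr)^{16d},\qquad J>50KD^a.
\]
Then for every $L\ge0$ and every $L$-Lipschitz function $h:\R^d\to[0,1]$,
\[
\bigl(\E\|\hat\eta_{\mathrm{SS}}-\eta\|_\mu^2\bigr)^{1/2}\le\|\eta-h\|_\mu+(1+2\epsilon)L\Bigl(\frac\kappa a\Bigr)^{1/2}+2\Bigl(\frac Jn\Bigr)^{1/2}+4\epsilon.
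\]
\end{theorem}

\begin{corollary}\label{cor:semi}
Fix $L,a>0$. Let $n\ge d^a$ and $m\ge d^{33d}$, and take $\sigma=1/d$ and $J=\lceil n/\log d\rceil$. Then
\[
\limsup_{d\to\infty}\sup_{P\in\mathcal P_d(L)}\E\|\hat\eta_{\mathrm{SS}}-\eta\|_\mu^2\le\frac{L^2}a,\qquad
\limsup_{d\to\infty}\sup_{P\in\mathcal P_d(L)}\bigl\{R(\hat C_{\mathrm{SS}})-R(\Bayes)\bigr\}\le\frac{2L}{a^{1/2}}.
\]
\end{corollary}

Theorem~\ref{thm:sup} and Corollary~\ref{cor:semi} together give the exponential separation described in the introduction. Theorem~\ref{thm:sup} also shows that an exponentially large unlabelled sample cannot be avoided. The tuning parameters in the corollary depend only on $n$ and $d$. The same tuning handles mixtures: if $K$ is polynomial in $d$, then by Theorem~\ref{thm:semi} the conclusions hold with $n\ge Kd^a$. We have not tried to optimise the numerical constants in the conditions on $m$.

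\subsection{Lipschitz images of the Gaussian distribution}

The logarithm of the unlabelled sample size in Corollary~\ref{cor:semi} exceeds the lower bound of Theorem~\ref{thm:sup} by a factor of order $\log d$. We do not know whether this factor is needed over $\mathcal P_d(L)$. Over $\mathcal G_d(L)$ it can be removed, at the price of a procedure based on exhaustive search.

\begin{theorem}\label{thm:gen}
Fix $L,\epsilon>0$ and $k\in\mathbb N$. There exists $C>0$ such that, for all $d\in\mathbb N$, $n\ge Cd^{k-1}$ and $m\ge e^{Cd}$, some estimator $\hat\eta$ satisfies
\[
\sup_{P\in\mathcal G_d(L)}\E\|\hat\eta-\eta\|_\mu^2\le\frac{L^2}k+\epsilon.
\]
\end{theorem}

\section{Minimax lower bounds}\label{sec:lower}

We now show that no amount of unlabelled data improves substantially on these bounds. Let $\mathcal N_d(L)\subseteq\mathcal G_d(L)$ consist of the distributions that satisfy (A.3) and have $\mu=N(0,I_d)$. Since $\mu$ is fixed in this class, it is known to the statistician.

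\begin{theorem}\label{thm:lower}
Fix $L>0$ and $k\in\mathbb N$. Let $n=o(d^k)$ as $d\to\infty$, and let $m$ be arbitrary. Then
\begin{align*}
\liminf_{d\to\infty}\ \inf_{\hat\eta}\sup_{P\in\mathcal N_d(L)}\E\|\hat\eta-\eta\|_\mu^2&\ge v_2(Lk^{-1/2}),\\
\liminf_{d\to\infty}\ \inf_{\hat C}\sup_{P\in\mathcal N_d(L)}\bigl\{R(\hat C)-R(\Bayes)\bigr\}&\ge v_1(Lk^{-1/2}).
\end{align*}
\end{theorem}

\begin{remark}
Take $n=\lceil d^a\rceil$, $m\ge d^{33d}$ and $k=\lfloor a\rfloor+1$. As $d\to\infty$, every limit point of the minimax mean squared error over $\mathcal P_d(L)$ lies between $v_2(Lk^{-1/2})$ and $L^2/a$. Both bounds equal $L^2/\{a+O(1)\}$ as $a\to\infty$, which gives the label complexity stated in the introduction. The limit points of the minimax excess risk are likewise of exact order $La^{-1/2}$.
\end{remark}

The log-Sobolev inequality in Corollary~\ref{cor:semi} cannot be replaced by its two best-known consequences, the Poincar\'e inequality and Gaussian concentration of Lipschitz functions.

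\begin{example}
For a universal $c>0$, there are $N\ge e^{cd}$ unit vectors $x_1,\dots,x_N\in\R^d$ with pairwise inner products at most $1/2$. Let $X=Ux_I$, where $U$ and $I$ are independent and uniform on $[0,1]$ and $\{1,\dots,N\}$. Then $\|X\|\le1$, so Lipschitz functions have Gaussian concentration. Also $\Var f(X)\le\E\{f(X)-f(0)\}^2\le\E\|\nabla f(X)\|^2$. For any signs $s_1,\dots,s_N$, the function $\eta(ux_i):=(1+s_iu)/2$ is $1$-Lipschitz, because $\|ux_i-u'x_j\|\ge(u+u')/2$ for $i\ne j$. The Bayes risk is $1/4$. Averaging over independent uniform signs shows that every classifier has worst-case risk at least $(1-n/N)/2$, even when $\mu$ is known.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{A general eigenvalue bound}

The proof of Theorem~\ref{thm:semi} relies on the following result. It says that a space of functions that are all nearly unchanged by Gaussian noise has polynomial dimension.

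\begin{theorem}\label{thm:count}
Suppose that $\mu$ satisfies (A.1) and (A.2). Let $0<\sigma\le M$ and $0<a\le\kappa/\sigma^2$, and define $D$ by~\eqref{eq:D}. Let $\mathcal V$ be a $J$-dimensional space of bounded continuous functions on $\R^d$ such that
\begin{equation}\label{eq:stable}
\int T_\sigma(g^2)\,d\mu\le\Bigl(1+\frac{a\sigma^2}\kappa\Bigr)\|T_\sigma g\|_\mu^2\qquad\text{for all }g\in\mathcal V.
\end{equation}
Then $J\le50KD^a$.
\end{theorem}

\begin{proof}
The proof has four steps. In the first three we assume that $\mu$ has a smooth, positive density, and we bound a partial trace of the associated diffusion semigroup from below and from above. Step~4 removes the assumption.

\medskip
\textbf{Step 1}: \emph{Lower bound on the trace.} By~\eqref{eq:stable}, the map $T_\sigma:\mathcal V\to L^2(\mu)$ is injective. Choose $g_1,\dots,g_J\in\mathcal V$ so that the functions $F_j:=T_\sigma g_j\in C_b^1$ are orthonormal in $L^2(\mu)$. Write $F:=(F_1,\dots,F_J)^T$ and $V_j:=T_\sigma(g_j^2)-F_j^2$. By~\eqref{eq:stable} and Lemma~\ref{lem:gauss}(i),
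\begin{equation}\label{eq:energy}
\int V_j\,d\mu\le\frac{a\sigma^2}\kappa\le1,\qquad\int\|\nabla F_j\|^2\,d\mu\le\frac a\kappa.
\end{equation}

Let $(P_t)$ be the symmetric Markov semigroup on $L^2(\mu)$ whose Dirichlet form is the closure of $\int\|\nabla f\|^2d\mu$; the domain of this form contains $C_b^1$. By Gross's theorem \citep[see][Section~5.2]{BGL}, condition (A.1) implies that $\|P_tf\|_{p,\mu}\le K^{1/2-1/p}\|f\|_\mu$ when $p=1+e^{2t/\kappa}$. Noting that $D\ge4$, we take $t:=(\kappa/2)\log(D-1)$, so that
\begin{equation}\label{eq:hyper}
\|P_tf\|_{D,\mu}\le K^{1/2}\|f\|_\mu.
\end{equation}
By the spectral theorem, Jensen's inequality and~\eqref{eq:energy}, we have $\int F_j\,P_tF_j\,d\mu\ge e^{-ta/\kappa}\ge D^{-a/2}=:\omega$. Hence
\begin{equation}\label{eq:trace}
\int F^TP_tF\,d\mu\ge J\omega.
\end{equation}

\medskip
\textbf{Step 2}: \emph{Discretisation.} Let $B$ be the closed ball of radius $R:=256K^2M/\omega^4$ about the origin. By (A.2), $\mu(B^c)\le\omega^4/(256K^2)$. H\"older's inequality and~\eqref{eq:hyper} give
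\begin{equation}\label{eq:tail}
\int_{B^c}|F^TP_tF|\,d\mu\le\sum_{j=1}^J\|F_j\|_\mu\|P_tF_j\|_{4,\mu}\,\mu(B^c)^{1/4}\le\frac{J\omega}4.
\end{equation}
Let $r:=\omega\sigma/6$, and let $\mathcal Z$ be an $r$-net of $B$ with $|\mathcal Z|\le(3R/r)^d$. Write $\ell$ for the logarithm in~\eqref{eq:D}. Then $\log D\le\ell+\log\ell\le3\ell/2$, so
\begin{equation}\label{eq:net}
\log|\mathcal Z|\le d\Bigl\{\log\Bigl(\frac{4608K^2M}\sigma\Bigr)+\frac{5a}2\log D\Bigr\}\le d\Bigl(2+\frac{15a}4\Bigr)\ell\le D.
\end{equation}
For $x\in B$, let $z(x)$ be a nearest point of $\mathcal Z$, and put $\bar F(x):=F(z(x))$; put $\bar F:=0$ on $B^c$. By Lemma~\ref{lem:gauss}(i) and~\eqref{eq:energy},
\begin{equation}\label{eq:quant}
\int_B\|F-\bar F\|^2\,d\mu\le(e^{r^2/\sigma^2}-1)\sum_{j=1}^J\int V_j\,d\mu\le\frac{J\omega^2}{16}.
\end{equation}
Since $\int\|P_tF\|^2d\mu\le J$, we deduce from~\eqref{eq:trace},~\eqref{eq:tail},~\eqref{eq:quant} and Cauchy--Schwarz that
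\begin{equation}\label{eq:trace2}
\int\bar F^TP_tF\,d\mu\ge\frac{J\omega}2,\qquad\Bigl(\int\|\bar F\|^2\,d\mu\Bigr)^{1/2}\le\frac54J^{1/2}.
\end{equation}

\medskip
\textbf{Step 3}: \emph{Upper bound on the trace.} For $z\in\mathcal Z$, let $h_z:=F(z)^TF/\|F(z)\|$, with $h_z:=0$ if $F(z)=0$. By orthonormality, $\|h_z\|_\mu\le1$. Moreover $\bar F^TP_tF\le\|\bar F\|\max_{z}|P_th_z|$ pointwise. By~\eqref{eq:hyper} and~\eqref{eq:net},
\[
\Bigl\|\max_{z\in\mathcal Z}|P_th_z|\Bigr\|_\mu\le\Bigl(\sum_{z\in\mathcal Z}\|P_th_z\|_{D,\mu}^D\Bigr)^{1/D}\le eK^{1/2}.
\]
Together with~\eqref{eq:trace2}, this yields $J\omega/2\le(5e/4)(JK)^{1/2}$. Hence $J\le(5e/2)^2K/\omega^2\le50KD^a$.

\medskip
\textbf{Step 4}: \emph{General $\mu$.} For $s\in(0,\sigma)$, let $\mu_s:=\mu*N(0,s^2I)$ and $\sigma_s:=(\sigma^2-s^2)^{1/2}$. The measure $\mu_s$ has a smooth, positive density. It satisfies (A.2) with constant $M+sd^{1/2}$, and by Lemma~\ref{lem:lsi}(iii) it satisfies (A.1) with constants $\kappa+s^2$ and $K$. Since $T_\sigma=T_sT_{\sigma_s}$, we have
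\[
\int T_{\sigma_s}(g^2)\,d\mu_s=\int T_\sigma(g^2)\,d\mu,\qquad\|T_{\sigma_s}g\|_{\mu_s}\ge\|T_\sigma g\|_\mu,
\]
the latter by Jensen's inequality. Thus~\eqref{eq:stable} holds for $(\mu_s,\sigma_s,\kappa+s^2,a_s)$, where $a_s$ is defined by $a_s\sigma_s^2/(\kappa+s^2)=a\sigma^2/\kappa$. We apply Steps~1--3 with these parameters and let $s\searrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}

We first construct the random direction of the ribbon. Let $d_1:=\lfloor d/2\rfloor$ and $d_2:=d-d_1$.

\begin{lemma}\label{lem:field}
For every $\beta\in(0,1)$, there exist $h,c_1>0$ with the following property. For all $d\ge2$, there are a smooth, centred Gaussian field $\Theta:\R^{d_1}\to\R^{d_2}$ and a closed set $\Gamma=\Gamma(\Theta)\subseteq\R^{d_1}$ such that:
\begin{enumerate}
\item[(i)] for each $w$, the vector $\Theta(w)$ is independent of $\{\Theta(w'):\|w'-w\|_\infty\ge h\}$;
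\item[(ii)] on $\Gamma$, the map $\Theta$ is $\beta$-Lipschitz and $1-\beta\le\|\Theta\|\le1+\beta$;
\item[(iii)] for each $w$, we have $\PP(w\notin\Gamma)\le3e^{-c_1d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0(t):=\int\chi(s)\chi(s+t)\,ds$, where $\chi$ is smooth, supported in $[-1/2,1/2]$ and satisfies $\int\chi^2=1$. Then $r_0$ vanishes outside $(-1,1)$, and it is the characteristic function of a symmetric random variable $\Omega_1$ with finite moments of all orders. Let $\Omega\in\R^{d_1}$ have independent components distributed as $\Omega_1$. Let $\xi$ be a smooth, centred Gaussian field with covariance
\[
\E\{\xi(w)\xi(w')\}=\prod_{j=1}^{d_1}r_0\Bigl(\frac{w_j-w_j'}h\Bigr)=\E e^{i\Omega^T(w-w')/h}.
\]
Set $\Theta:=d_2^{-1/2}(\xi_1,\dots,\xi_{d_2})^T$, where the $\xi_i$ are independent copies of $\xi$. Property~(i) is immediate. Writing $\dot\Theta$ for the Jacobian, let
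\[
\Gamma:=\Bigl\{w:\bigl|\|\Theta(w)\|-1\bigr|\le\beta,\ \sup_{\|v\|\le4/\beta}\|\dot\Theta(w+v)\|_{\op}\le\beta\Bigr\}.
\]
Let $w,w'\in\Gamma$. If $\|w-w'\|\le4/\beta$, then $\|\Theta(w)-\Theta(w')\|\le\beta\|w-w'\|$ by the derivative bound. Otherwise, the same inequality holds because its left-hand side is at most $4$. This proves~(ii).

For (iii), let $C_0^2:=\max(\E\Omega_1^2,3\E\Omega_1^4)$. Since $\E(\Omega^Ty)^4\le3\E\Omega_1^4\,\|y\|^4$, the spectral representation gives
\begin{align*}
\Var\{y^T\nabla\xi(w)\}&\le C_0^2\|y\|^2/h^2,\\
\Var\bigl[y^T\{\nabla\xi(w)-\nabla\xi(w')\}\bigr]&\le h^{-4}\,\E\bigl[(\Omega^Ty)^2\{\Omega^T(w-w')\}^2\bigr]\le C_0^2\|y\|^2\|w-w'\|^2/h^4.
\end{align*}
Consider the Gaussian process $z^T\dot\Theta(w+v)y$, indexed by unit vectors $y,z$ and by $\|v\|\le4/\beta$. Its variance is at most $C_0^2/(d_2h^2)$, and its increments have variance at most
\[
\frac{3C_0^2}{d_2}\Bigl(\frac{\|y-y'\|^2+\|z-z'\|^2}{h^2}+\frac{\|v-v'\|^2}{h^4}\Bigr).
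\]
We compare it with the linear Gaussian process having exactly these increments. By the Sudakov--Fernique inequality and the fact that $d_1\le d_2$, its expected supremum is at most $3^{1/2}C_0\{2/h+4/(\beta h^2)\}$. Choose $h$, depending only on $\beta$, so that this is at most $\beta/2$. By Gaussian concentration \citep[Theorem~5.8]{BLM}, the supremum exceeds $\beta$ with probability at most $\exp\{-\beta^2h^2d_2/(8C_0^2)\}$. Finally, $d_2\|\Theta(w)\|^2\sim\chi^2_{d_2}$, so $\PP\{|\|\Theta(w)\|-1|>\beta\}\le2e^{-\beta^2d_2/8}$.
\end{proof}

Both of our lower bounds use the following observation. If $H=2\hat C(X)-1$, then
\begin{equation}\label{eq:corr1}
R(\hat C)=\frac12-\E\bigl[H\{\eta(X)-1/2\}\bigr],\qquad R(\Bayes)=\frac12-\E|\eta(X)-1/2|.
\end{equation}
If instead $H=2\hat\eta(X)-1$, then expanding the square gives
\begin{equation}\label{eq:corr2}
\E\{\hat\eta(X)-\eta(X)\}^2\ge\E\{\eta(X)-1/2\}^2-\E\bigl[H\{\eta(X)-1/2\}\bigr].
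\end{equation}
In both cases $H$ is a $[-1,1]$-valued function of the available information, and it suffices to show that it is nearly uncorrelated with $\eta(X)-1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Fix $\iota\in(0,1/4)$, and let $B:=1/(2L)$ and $\beta:=\iota^2/(B+2)$.

\medskip
\textbf{Step 1}: \emph{A family of distributions.} Let $W\sim N(0,I_{d_1})$, $Z\sim N(0,1)$, $Z'\sim N(0,I_{d_2})$ and $U\sim U[0,1]$ be independent. Let $\pi$ be the projection onto the ball of radius $B$ about the origin in $\R^{d_2}$. For a continuous map $\theta:\R^{d_1}\to\R^{d_2}$, let $P_\theta$ be the distribution of $(X,Y)$, where
\begin{align*}
X&:=\bigl(\iota W,\ (1-2\iota)[Z]_B\,\theta(W)+\beta d_2^{-1/2}Z'\bigr),\qquad Y:=\mathbf 1_{\{U\le\eta_\theta(X)\}},\\
\eta_\theta(x_1,x_2)&:=\frac12+\bigl[(1-2\iota)L\,\theta(x_1/\iota)^T\pi(x_2)\bigr]_{1/2}.
\end{align*}
The density of $X$ is
\[
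\bar f_\theta(x_1,x_2)=\phi_\iota(x_1)\,\E\,\phi_{\beta d_2^{-1/2}}\bigl(x_2-(1-2\iota)[Z]_B\,\theta(x_1/\iota)\bigr).
\]
It is positive and continuous. Note that $X$, $Y$ and $\bar f_\theta(X)$ depend on $\theta$ only through $\theta(W)$. Moreover, $X$ and $\bar f_\theta(X)$ are unchanged when $(\theta(W),Z)$ is replaced by $(-\theta(W),-Z)$.

Call $\theta$ \emph{admissible} if it is $\beta$-Lipschitz and $\|\theta\|\le1+\beta$ everywhere. In this case, the map $(W,Z,Z')\mapsto X$, defined on $\R^{d+1}$, has Lipschitz constant at most
\[
\iota+B\beta+(1-2\iota)(1+\beta)+\beta\le1-\iota+\iota^2\le1.
\]
The Lipschitz constant of $\eta_\theta$ is at most $(1-2\iota)L(B\beta/\iota+1+\beta)\le(1-2\iota)(1+\iota)L\le L$, and $\E\|X\|\le d^{1/2}+B+1$. Hence $P_\theta\in\mathcal G_d(L)$ for all admissible $\theta$, once $d$ is large.

Let $\zeta:=L[Z]_B=[LZ]_{1/2}$. Suppose that $|\|\theta(W)\|-1|\le\beta$. Then $s:=(1-2\iota)\|\theta(W)\|\in[1-3\iota,1]$, so $\pi$ fixes the vector $(1-2\iota)[Z]_B\theta(W)$. Since $\pi$ and $[\cdot]_{1/2}$ are $1$-Lipschitz,
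\begin{equation}\label{eq:etazeta}
|\eta_\theta(X)-1/2-\zeta|\le(1-s^2)|\zeta|+L\beta d_2^{-1/2}\|Z'\|\le3\iota+L\iota d_2^{-1/2}\|Z'\|.
\end{equation}

\medskip
\textbf{Step 2}: \emph{A symmetry argument.} Let $\Theta$, $\Gamma$, $h$ and $c_1$ be as in Lemma~\ref{lem:field}, and let $N:=n+m\le e^{cd}$. Generate the test pair and the data from $P_\Theta$, using independent copies $(W_i,Z_i,Z_i',U_i)$ of the variables above that are also independent of $\Theta$. Let $H$ be any $[-1,1]$-valued function of the data, of $X$ and of the density values $\bar f_\Theta(X_1),\dots,\bar f_\Theta(X_N),\bar f_\Theta(X)$.

Let $A:=\{\min_{i\le N}\|W_i-W\|_\infty\ge h\}$. Then $\PP(A^c)\le Np^{d_1}$, where $p:=\PP(2^{1/2}|Z|<h)<1$. Condition on $W,W_1,\dots,W_N$, and suppose that $A$ holds. By Lemma~\ref{lem:field}(i), the pair $(\Theta(W),Z)$ is symmetric and independent of $\Theta(W_1),\dots,\Theta(W_N)$ and of the remaining variables. Changing its sign leaves $H$ unchanged and reverses the sign of $\zeta$. Therefore $\E(H\zeta\mathbf 1_A)=0$, and $\E(H\zeta)\le Np^{d_1}$.

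Put $b(\Theta):=\PP(W\notin\Gamma\mid\Theta)$, so that $\E b(\Theta)\le3e^{-c_1d}$. Choose $c>0$ small enough that $e^{cd}(p^{d_1}+e^{-c_1d})\to0$. By Markov's inequality, the event $\{(N+1)b(\Theta)\le\iota^2\}$ has probability tending to one, so the conditional expectation of $H\zeta$ given this event is at most $o(1)$, uniformly in $H$ and $N$. For all large $d$, there is thus a realisation of $\Theta$ with
\begin{equation}\label{eq:realisation}
(N+1)b(\Theta)\le\iota^2\qquad\text{and}\qquad\E(H\zeta\mid\Theta)\le\iota.
\end{equation}

\medskip
\textbf{Step 3}: \emph{Passing to an admissible map.} Fix this realisation. By Kirszbraun's theorem, the restriction of $\Theta$ to $\Gamma$ extends to a $\beta$-Lipschitz map on $\R^{d_1}$. Projecting the extension onto the ball of radius $1+\beta$ gives an admissible $\theta$ that agrees with $\Theta$ on $\Gamma$. When generated from the same underlying variables, the values of $H$ under $P_\theta$ and $P_\Theta$ coincide unless one of $W,W_1,\dots,W_N$ falls outside $\Gamma$. Hence, by~\eqref{eq:realisation} and~\eqref{eq:etazeta}, under $P_\theta$ we have
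\[
\E(H\zeta)\le2\iota,\qquad\E|\eta_\theta(X)-1/2-\zeta|\le(4+L)\iota.
\]
Since $|\zeta|\le1/2$ and $|\eta_\theta-1/2|\le1/2$, it follows that
\[
\E\bigl[H\{\eta_\theta(X)-1/2\}\bigr]\le(6+L)\iota,\qquad\E|\eta_\theta(X)-1/2|^j\ge v_j(L)-(4+L)\iota\quad(j=1,2).
\]
Both parts of the theorem now follow from~\eqref{eq:corr1} and~\eqref{eq:corr2}, on taking $\iota\le\epsilon/(10+2L)$.
\end{proof}

\subsection{Proofs of results from Section~\ref{sec:semi}}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Write $T:=T_\sigma$, and put
\[
\rho:=(\kappa/a)^{1/2},\qquad u:=\sigma^2/\rho^2,\qquad R:=M/\epsilon^2,\qquad\delta:=m^{-1/8}.
\]
The hypotheses give $\sigma\le\rho\le M$, as well as
\begin{equation}\label{eq:params}
u\le\frac{\epsilon^2}d,\qquad\frac\rho R\le\epsilon^2,\qquad\delta\le\Bigl(\frac\sigma{2R}\Bigr)^{2d}\le\frac{u\epsilon^4}4.
\end{equation}

\medskip
\textbf{Step 1}: \emph{Operator form of the estimator.} Let $\mathcal H$ be $L^2(\R^d)$ with Lebesgue measure, and let $\psi_x:=\phi_\sigma(\cdot-x)/q^{1/2}\in\mathcal H$, so that $w(x,x')=\langle\psi_x,\psi_{x'}\rangle$. Define $\Psi:\mathcal H\to L^2(\mu)$ by $(\Psi e)(x):=\langle e,\psi_x\rangle=T(e/q^{1/2})(x)$, and let
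\[
\Sigma:=\Psi^*\Psi=\int\psi_x\otimes\psi_x\,d\mu(x),\qquad\hat\Sigma:=\frac1m\sum_{i=1}^m\psi_{X_{n+i}}\otimes\psi_{X_{n+i}}.
\]
The non-zero eigenvalues of $\hat\Sigma$ are the $\lambda_j$, with orthonormal eigenvectors $e_j:=(m\lambda_j)^{-1/2}\sum_iu_{j,i}\psi_{X_{n+i}}$, and $\varphi_j=\Psi e_j$. Let $\Pi$ be the orthogonal projection onto the span of $\{e_j:j\le J\}$. Then
\[
\tilde\eta=\Psi\Pi\Bigl(\frac1n\sum_{i=1}^nY_i\psi_{X_i}\Bigr).
\]
Given the unlabelled data, the mean of $\tilde\eta$ is $S\eta$, where $S:=\Psi\Pi\Psi^*$. By Jensen's inequality, $\langle e,\hat\Sigma e\rangle\le\int e^2\hat f_m/q\le\|e\|^2$, so $0\preceq\hat\Sigma\preceq I$.

\medskip
\textbf{Step 2}: \emph{A good event.} Let $f_\sigma:=\mu*\phi_\sigma$, let $\mu_m$ be the empirical distribution of the unlabelled data, and let
\[
\mathcal E:=\bigl\{\|\hat f_m-f_\sigma\|_\infty\le\delta\tau,\ \|\hat\Sigma-\Sigma\|_{\op}\le\delta\bigr\}.
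\]
With $s=\sigma/\sqrt2$, we have $\phi_\sigma=\phi_s*\phi_s$ and $\|\phi_s\|_{\mathcal H}^2=\phi_\sigma(0)$. Therefore
\[
\E\|\hat f_m-f_\sigma\|_\infty^2\le\|\phi_s\|_{\mathcal H}^2\,\E\|(\mu_m-\mu)*\phi_s\|_{\mathcal H}^2\le\frac{\phi_\sigma(0)^2}m.
\]
Next, let $\Xi:=\int\phi_\sigma(\cdot-x)\otimes\phi_\sigma(\cdot-x)\,d(\mu_m-\mu)(x)$. Then $\E\|\Xi\|_{\mathrm{HS}}^2\le\|\phi_\sigma\|_{\mathcal H}^4/m\le\phi_\sigma(0)^2/m$. Since $\hat\Sigma-\Sigma=q^{-1/2}\,\Xi\,q^{-1/2}$ and $q\ge\tau$, we have $\|\hat\Sigma-\Sigma\|_{\op}\le\|\Xi\|_{\mathrm{HS}}/\tau$. As $\delta\tau=\phi_\sigma(0)m^{-3/8}$, Markov's inequality gives $\PP(\mathcal E^c)\le2\delta^2$.

In Steps~3 and~4 we fix unlabelled data in $\mathcal E$. Then
\begin{equation}\label{eq:good}
f_\sigma\le q\le f_\sigma+2\tau,\qquad\|\Psi\|_{\op}^2=\|\Sigma\|_{\op}\le1+\delta,\qquad\|I-S\|_{\op}\le1,
\end{equation}
where the last bound holds because $0\preceq S\preceq(1+\delta)I$.

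\medskip
\textbf{Step 3}: \emph{The discarded eigenvalues.} Let $\gamma:=u/(1+u)-\delta$. By~\eqref{eq:params}, $\gamma\ge u(1-\epsilon^2-\epsilon^4/4)$. Hence $\gamma\in(0,1)$ and
\begin{equation}\label{eq:gamma}
\frac{1+\delta}\gamma\le\frac{(1+\epsilon)^2}u.
\end{equation}
We claim that $\hat\Sigma\preceq(1-\gamma)I$ on the range of $I-\Pi$. If not, then $\hat\Sigma$ has rank greater than $J$ and $\lambda_J\ge1-\gamma$. For $e$ in the range of $\Pi$, the function $g:=e/q^{1/2}$ is bounded and continuous, and
\[
\|Tg\|_\mu^2=\langle e,\Sigma e\rangle\ge(1-\gamma-\delta)\|e\|^2=\frac1{1+u}\int g^2q\ge\frac1{1+u}\int g^2f_\sigma=\frac1{1+u}\int T(g^2)\,d\mu.
\]
Since $u=a\sigma^2/\kappa$, Theorem~\ref{thm:count} then gives $J\le50KD^a$, a contradiction.

For an eigenvalue $\lambda$ of $\hat\Sigma$ on the range of $\Pi$, we have $(1-\lambda)^2\le(1-\lambda)/\gamma$. For one on the range of $I-\Pi$, the claim gives $1\le(1-\lambda)/\gamma$. Consequently
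\begin{equation}\label{eq:jackson}
\|(I-\Pi\hat\Sigma)e\|^2\le\gamma^{-1}\langle e,(I-\hat\Sigma)e\rangle\qquad\text{for all }e\in\mathcal H.
\end{equation}

\medskip
\textbf{Step 4}: \emph{Bias.} Let $g(x):=h(x)\min\{1,(2-\|x\|/R)_+\}$. This function takes values in $[0,1]$, is $(L+1/R)$-Lipschitz, equals $h$ when $\|x\|\le R$ and vanishes when $\|x\|\ge2R$. By (A.2), Lemma~\ref{lem:gauss}(ii) and~\eqref{eq:params},
\begin{equation}\label{eq:bias1}
\|h-Tg\|_\mu\le(M/R)^{1/2}+(L+1/R)\sigma d^{1/2}\le\epsilon+\epsilon L\rho+\epsilon^3.
\end{equation}
Let $e:=gq^{1/2}$, so that $\Psi e=Tg$. By~\eqref{eq:params},
\[
\tau\int g^2\le\delta^2(2\pi\sigma^2)^{-d/2}(4R)^d\le\delta^2(2R/\sigma)^d\le\delta.
\]
Thus~\eqref{eq:good} gives $\|e\|^2\le\int T(g^2)\,d\mu+2\delta\le2$. Using Lemma~\ref{lem:gauss}(ii) again,
\[
\langle e,(I-\hat\Sigma)e\rangle\le\|e\|^2-\|Tg\|_\mu^2+2\delta\le\int\{T(g^2)-(Tg)^2\}\,d\mu+4\delta\le\sigma^2(L+1/R)^2+4\delta.
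\]
Now $(I-S)Tg=\Psi(I-\Pi\Sigma)e$. Hence, by~\eqref{eq:params}--\eqref{eq:jackson},
\begin{align}
\|(I-S)Tg\|_\mu&\le(1+\delta)^{1/2}\bigl\{\|(I-\Pi\hat\Sigma)e\|+\delta\|e\|\bigr\}\nonumber\\
&\le\frac{1+\epsilon}{u^{1/2}}\bigl\{\sigma(L+1/R)+2\delta^{1/2}\bigr\}+2\delta\le(1+\epsilon)(L\rho+2\epsilon^2)+2\delta.\label{eq:bias2}
\end{align}
Combining~\eqref{eq:bias1} and~\eqref{eq:bias2} with $\|I-S\|_{\op}\le1$, we obtain
\[
\|\eta-S\eta\|_\mu\le\|\eta-h\|_\mu+(1+2\epsilon)L\rho+3\epsilon.
\]

\medskip
\textbf{Step 5}: \emph{Variance and conclusion.} Conditionally on unlabelled data in $\mathcal E$,
\[
\E\|\tilde\eta-S\eta\|_\mu^2\le\frac{1+\delta}n\int\|\Pi\psi_x\|^2\,d\mu(x)=\frac{1+\delta}n\,\mathrm{tr}(\Pi\Sigma)\le\frac{4J}n.
\]
Truncation to $[0,1]$ does not increase the error, and on $\mathcal E^c$ the error of $\hat\eta_{\mathrm{SS}}$ is at most one. Since $\PP(\mathcal E^c)^{1/2}\le2^{1/2}\delta\le\epsilon$, the result follows from Minkowski's inequality.
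\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Fix $a'\in(0,a)$ and $\epsilon\in(0,1/2]$, and apply Theorem~\ref{thm:semi} with $a'$ in place of $a$, with $\kappa=K=1$, $M=d$ and $h=\eta$. Here $D=O(d\log d)$, so all of the conditions hold for large $d$, and $J/n\to0$. The limit superior of the worst-case root mean squared error is therefore at most $(1+2\epsilon)L(a')^{-1/2}+4\epsilon$. Let $\epsilon\searrow0$ and $a'\nearrow a$, and use~\eqref{eq:plugin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We select a feature distribution from a finite list using the unlabelled data, and then minimise the empirical squared error over a net adapted to it. Fix $\delta\in(0,1)$ and write $\nu:=N(0,I_{2d})$. Let $\mathcal L$ denote the $L$-Lipschitz functions from $\R^d$ to $[0,1]$. Define $\Delta(\mu,\mu'):=\sup_f|\int f\,d(\mu-\mu')|$, where the supremum is over $4L$-Lipschitz functions $f:\R^d\to[0,1]$. These include $(f_1-f_2)^2$ for all $f_1,f_2\in\mathcal L$.

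\medskip
\textbf{Step 1}: \emph{A list of feature distributions.} Let $\mathcal A$ be the set of $1$-Lipschitz maps $G:\R^{2d}\to\R^d$ with $\int\|G\|\,d\nu\le d$. The Jacobian of such a map has squared Hilbert--Schmidt norm at most $d$. Let $Q$ be the coordinatewise orthogonal projection onto polynomials of degree less than $l:=\lceil d/\delta^2\rceil$. By Lemma~\ref{lem:gauss}(iii), $\|G-QG\|_\nu\le\delta$ and $\|G\|_\nu^2\le d^2+d\le4d^2$. The range of $Q$ has dimension at most $d2^{2d+l}$. Taking a maximal $\delta$-separated subset of $Q\mathcal A$, we obtain $G_1,\dots,G_N\in\mathcal A$ such that every $G\in\mathcal A$ is within $3\delta$ of some $G_i$, and
\[
\log N\le d\,2^{2d+l}\log(1+4d/\delta)\le e^{C_1d},
\]
where $C_1$ depends only on $\delta$. Let $\mu_i$ be the image of $\nu$ under $G_i$. For every $P\in\mathcal G_d(L)$, there is then an index $i^*$ with $\Delta(\mu,\mu_{i^*})\le12L\delta$.

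\medskip
\textbf{Step 2}: \emph{Selection.} For each pair $(i,j)$, choose a function that attains the supremum defining $\Delta(\mu_i,\mu_j)$ to within $\delta$, and let $\mathcal F$ be the set of these functions. Let $\hat\imath$ minimise $\max_{f\in\mathcal F}|\int f\,d(\mu_i-\hat\mu)|$ over $i$, where $\hat\mu$ is the empirical distribution of the unlabelled data. Put $E:=\max_{f\in\mathcal F}|\int f\,d(\hat\mu-\mu)|$. By the triangle inequality, $\Delta(\mu_{\hat\imath},\mu_{i^*})\le\delta+2(12L\delta+E)$. By Hoeffding's lemma, $\E E\le\{\log(2N^2)/(2m)\}^{1/2}$, which is at most $\delta$ for large $C$. Hence
\[
\E\Delta(\mu,\mu_{\hat\imath})\le(36L+3)\delta.
\]

\medskip
\textbf{Step 3}: \emph{Regression.} The polynomials on $\R^{2d}$ of degree less than $k$ form a subspace of $L^2(\nu)$ of dimension $J\le(2d+1)^{k-1}$. Its unit ball has a $\delta$-net of size at most $(3/\delta)^J$. By Lemma~\ref{lem:gauss}(iii) and Pythagoras' theorem, for every $\eta\in\mathcal L$ and every $i$, the function $\eta\circ G_i$ has squared distance at most $L^2/k+\delta^2$ from some element of this net. The set $\{f\circ G_i:f\in\mathcal L\}$ is convex, and is compact in $L^2(\nu)$ by the Arzel\`a--Ascoli theorem. Projecting the net onto this set does not increase these distances. We thus obtain $\mathcal L_i\subseteq\mathcal L$ with $|\mathcal L_i|\le(3/\delta)^J$ and
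\[
\min_{f\in\mathcal L_i}\|f-\eta\|_\mu^2\le\min_{f\in\mathcal L_i}\|f-\eta\|_{\mu_i}^2+\Delta(\mu,\mu_i)\le\frac{L^2}k+\delta^2+\Delta(\mu,\mu_i).
\]
Let $\hat\eta$ minimise $\sum_{i=1}^n\{Y_i-f(X_i)\}^2$ over $f\in\mathcal L_{\hat\imath}$. Applying Hoeffding's lemma conditionally on the unlabelled data,
\[
\E\|\hat\eta-\eta\|_\mu^2\le\frac{L^2}k+\delta^2+(36L+3)\delta+2\Bigl\{\frac{\log2+J\log(3/\delta)}{2n}\Bigr\}^{1/2}.
\]
The result follows on choosing first $\delta$ small and then $C$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Fix $\iota>0$, and let $s:=L/(k^{1/2}+\iota)$ and $b:=\lfloor d/k\rfloor$. Split the first $kb$ coordinates of $x\in\R^d$ into blocks $x^{(1)},\dots,x^{(k)}\in\R^b$. Let $A\in(\R^b)^{\otimes k}$ have independent $N(0,1)$ entries, and set
\[
\Phi(x):=b^{-k/2}x^{(1)}\otimes\dots\otimes x^{(k)},\qquad\xi(x):=\langle A,\Phi(x)\rangle,\qquad h(x):=\frac12+[s\xi(x)]_{1/2}.
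\]

\medskip
\textbf{Step 1}: \emph{The function $h$ is Lipschitz on most of the space.} Let
\[
\Gamma:=\Bigl\{x:\sup_{\|v\|\le1/L}\|\nabla\xi(x+v)\|\le k^{1/2}+\iota\Bigr\}.
\]
Then $h$ is $L$-Lipschitz on $\Gamma$. For points at distance at most $1/L$ this follows from the gradient bound, and for other pairs from $0\le h\le1$. By McShane's extension theorem and truncation, $h$ agrees on $\Gamma$ with an $L$-Lipschitz function $\eta_A:\R^d\to[0,1]$.

We show that $\PP(X\notin\Gamma)$ is exponentially small in $d$, where the probability is over both $A$ and $X\sim N(0,I_d)$. Choose $\beta\in(0,1)$ with $k^{1/2}(1+\beta)^k<k^{1/2}+\iota$. Outside an event of exponentially small probability, $\|X^{(i)}\|\le(1+\beta)b^{1/2}$ for all $i$; condition on such a value $X=x$. For $j\le k$ and $I\subseteq\{1,\dots,k\}\setminus\{j\}$, let $A_{j,I}$ be the tensor of order $|I|+1$ obtained by contracting $b^{-k/2}A$ with $x^{(i)}$ for each $i\notin I\cup\{j\}$. Its entries are independent, centred normal variables with a common standard deviation of at most $(1+\beta)^{k-1}b^{-(|I|+1)/2}$.

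The norm of a standard Gaussian tensor of order $r$ on $\R^b$, viewed as a multilinear form, is a $1$-Lipschitz function of its entries. Its mean is at most $b^{1/2}$ when $r=1$, and at most $C_rb^{1/2}$ in general, by a net argument. Hence, by Gaussian concentration, outside a further event of exponentially small probability we have $\|A_{j,\emptyset}\|\le(1+\beta)^k$ for all $j$, and $\|A_{j,I}\|=O(b^{-1/2})$ for all $j$ and all $I\ne\emptyset$. By multilinearity, for $\|v\|\le1/L$, the $j$th block of $\nabla\xi(x+v)$ then has norm at most
\[
\sum_I\|A_{j,I}\|L^{-|I|}\le(1+\beta)^k+O(b^{-1/2}).
\]
Thus $x\in\Gamma$ for large $d$. In particular, $(n+1)\PP(X\notin\Gamma)\to0$.

\medskip
\textbf{Step 2}: \emph{The labels reveal little about $h(X)$.} Generate $Y_i:=\mathbf 1_{\{U_i\le h(X_i)\}}$, where the $U_i$ are independent and uniform on $[0,1]$. Let $H$ be a $[-1,1]$-valued function of the data and of $X$. Let $\Pi$ be the orthogonal projection onto the span of $\Phi(X_1),\dots,\Phi(X_n)$, and write $\xi(X)=\xi_1+\xi_2$, where $\xi_1:=\langle\Pi A,\Phi(X)\rangle$. The labels depend on $A$ only through $\Pi A$. Given all of the feature vectors, $\Pi A$ and the $U_i$, the variable $\xi_2$ is therefore symmetric while $H$ is fixed, so $\E(H[s\xi_2]_{1/2})=0$. Since $\E\{\Phi(X)\otimes\Phi(X)\}=b^{-k}I$, we also have $\E\xi_1^2\le n/b^k\to0$. Hence
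\[
\E\bigl[H\{h(X)-1/2\}\bigr]\le s(n/b^k)^{1/2}\to0.
\]
Moreover, $\|\Phi(X)\|\to1$ in probability, so $\xi(X)$ converges in distribution to $N(0,1)$. For $j=1,2$, we conclude that
\begin{equation}\label{eq:lowerfinal}
\E\bigl[|h(X)-1/2|^j-H\{h(X)-1/2\}\bigr]\ge v_j(s)-o(1),
\end{equation}
uniformly in $H$.

\medskip
\textbf{Step 3}: \emph{Conclusion.} For fixed $A$, replace $h$ by $\eta_A$, both in~\eqref{eq:lowerfinal} and in the labels. This changes the conditional expectation given $A$ by at most $2(n+1)\PP(X\notin\Gamma\mid A)$, which has mean $o(1)$ by Step~1. There is therefore a value of $A$ for which~\eqref{eq:lowerfinal} holds under the member of $\mathcal N_d(L)$ with regression function $\eta_A$. The theorem follows from~\eqref{eq:corr1} and~\eqref{eq:corr2}, on letting $\iota\searrow0$.
\end{proof}

\appendix
\section{Auxiliary results}

The facts in this appendix are standard \citep[see, e.g.,][]{BGL}; we include short proofs for completeness.

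\begin{lemma}\label{lem:gauss}
Let $g:\R^d\to\R$ be measurable, and write $V:=T_\sigma(g^2)-(T_\sigma g)^2$.
\begin{enumerate}
\item[(i)] If $g$ is bounded, then $|T_\sigma g(z)-T_\sigma g(x)|^2\le(e^{\|z-x\|^2/\sigma^2}-1)V(x)$ and $\|\nabla T_\sigma g(x)\|^2\le V(x)/\sigma^2$.
\item[(ii)] If $g$ is $L$-Lipschitz, then $V\le\sigma^2L^2$ and $|T_\sigma g-g|\le L\sigma d^{1/2}$.
\item[(iii)] If $g$ is Lipschitz, $\nu$ is standard Gaussian and $Q$ is the orthogonal projection in $L^2(\nu)$ onto polynomials of degree less than $k$, then $\|g-Qg\|_\nu^2\le k^{-1}\int\|\nabla g\|^2\,d\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under $N(x,\sigma^2I)$, the difference $T_\sigma g(z)-T_\sigma g(x)$ is the covariance of $g$ with the likelihood ratio $\phi_\sigma(\cdot-z)/\phi_\sigma(\cdot-x)$, whose variance is $e^{\|z-x\|^2/\sigma^2}-1$. The first claim follows from Cauchy--Schwarz, and the second on letting $z\to x$.

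(iii) If $g_j$ is the component of degree $j$ in the Hermite expansion of $g$, then $\int\|\nabla g\|^2d\nu=\sum_jj\|g_j\|_\nu^2$.

(ii) The first claim is (iii) with $k=1$, applied to $g(x+\sigma\,\cdot)$. The second holds because $\E\|Z\|\le d^{1/2}$ for $Z\sim N(0,I_d)$.
\end{proof}

\begin{lemma}\label{lem:lsi}
(i) The image of a standard Gaussian distribution under a $\kappa^{1/2}$-Lipschitz map satisfies (A.1) with $K=1$.

(ii) If each $\mu_j$ satisfies (A.1) with constants $\kappa$ and $1$, and $\mu=\sum_jp_j\mu_j$ with $\min_jp_j\ge1/K$, then $\mu$ satisfies (A.1) with constants $\kappa$ and $K$.

(iii) If $\mu$ satisfies (A.1) with constants $\kappa$ and $K$, then $\mu_s:=\mu*N(0,s^2I)$ satisfies it with constants $\kappa+s^2$ and $K$.
\end{lemma}

\begin{proof}
Let $\nu$ be standard Gaussian. \citet{Gro} proved that $\Ent_\nu(f^2)\le2\int\|\nabla f\|^2d\nu$ for Lipschitz $f$, and (i) follows by the chain rule.

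For (ii), let $a_j:=\int f^2d\mu_j$ and $\bar a:=\sum_jp_ja_j$. Then
\[
\Ent_\mu(f^2)=\sum_jp_j\Ent_{\mu_j}(f^2)+\sum_jp_ja_j\log(a_j/\bar a),
\]
and $a_j/\bar a\le1/p_j\le K$.

For (iii), let $f\in C_b^1$ be non-zero and let $h:=\{T_s(f^2)\}^{1/2}$. By Cauchy--Schwarz, $\|\nabla h\|^2\le T_s(\|\nabla f\|^2)$, and $h\in C_b^1$. Hence
\begin{align*}
\Ent_{\mu_s}(f^2)&=\int\Ent_\nu\{f(x+s\,\cdot)^2\}\,d\mu(x)+\Ent_\mu(h^2)\\
&\le2(s^2+\kappa)\int\|\nabla f\|^2\,d\mu_s+(\log K)\int f^2\,d\mu_s.\qedhere
\end{align*}
\end{proof}

\end{document}
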